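\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[The $E$-polynomial of parabolic $\Sp_{2n}$-character varieties]
{A short computation of the $E$-polynomial of parabolic
$\Sp_{2n}$-character varieties}
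\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Camb\`o's formula for the $E$-polynomial of the
$\Sp_{2n}$-character variety of a Riemann surface with generic monodromy at one
puncture. Cutting the variety of representations along coordinate hyperplanes
shows that passing to the quotient divides its $E$-polynomial by $(q-1)^n$. Its
point count over a finite field reduces to one character sum, which we evaluate
by a simple recursion. The proof needs no M\"obius inversion, no
Deligne--Lusztig theory and no quotients in positive characteristic. The
eigenvalues of the monodromy need not be roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed Riemann surface of genus $g\geq0$ with one point removed, and
a complex reductive group $G$. The $G$-local systems on it whose monodromy
around the puncture lies in a given semisimple class form a \emph{parabolic
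character variety}. An accessible invariant of its mixed Hodge structure is the
$E$-polynomial, which can often be found by counting points over finite fields.

Hausel and Rodriguez-Villegas \cite{HRV} introduced this method for
$\mathrm{GL}_n$ with central monodromy. Mereb \cite{Mer} adapted it to
$\mathrm{SL}_n$, and Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} to
generic semisimple classes of $\mathrm{GL}_n$. The symplectic group was treated
by Camb\`o \cite{Cam}. Later, Kamgarpour, Nam and Pusk\'as \cite{KNP} and
Giannini, Kamgarpour, Nam and Whitbread \cite{GKNW} gave counts for reductive
groups with connected centre, a hypothesis that excludes $\Sp_{2n}$.

This paper gives a simpler proof of Camb\`o's theorem. Let $n\geq1$, and let $T$
be the diagonal torus of $G=\Sp_{2n}$. We write $t=(t_1,\dots,t_n)$ for
$\mathrm{diag}(t_1,\dots,t_n,t_n^{-1},\dots,t_1^{-1})$. Call a tuple
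$(y_1,\dots,y_l)$ of non-zero elements of a field \emph{independent} if
\[
y_1^{e_1}\cdots y_l^{e_l}\neq1\qquad
\text{for all non-zero }e\in\{0,1,-1\}^l .
\]
Call $\xi\in T$ \emph{generic} if $(\xi_1,\dots,\xi_n)$ is independent and
$\xi_i^2\neq1$ for all $i$. The $2n$ eigenvalues of $\xi$ are then distinct, so
its centraliser is $T$. For generic $\xi\in T(\C)$ put
\[
\U_n^\xi:=\Bigl\{(A_1,B_1,\dots,A_g,B_g)\in G^{2g}\ \Big|\
\prod_{i=1}^g A_iB_iA_i^{-1}B_i^{-1}=\xi\Bigr\},\qquad
\M_n^\xi:=\U_n^\xi/\!/T,
\]
where $T$ acts by conjugation.

A \emph{shape} is a triple $\sigma=(\lambda,a,b)$, where
$\lambda=(\lambda_1\geq\dots\geq\lambda_l>0)$ is a possibly empty partition,
$a,b\geq0$ and $|\lambda|+a+b=n$. Let $m_i(\lambda)$ be the number of parts
equal to $i$, let $W_k$ be the group of signed permutations of $k$ letters, and
set
\[
S_\sigma:=\mathfrak S_{\lambda_1}\times\dots\times\mathfrak S_{\lambda_l}
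\times W_a\times W_b\ \subseteq\ W_n .
\]
A \emph{type} is a pair $\tau=(\sigma,\beta)$ with $\beta\in\Irr(S_\sigma)$. To
it are attached the integer
\begin{equation}\label{eq:C}
C_\tau:=(-1)^l\,\frac{l!}{\prod_i m_i(\lambda)!}\,[W_n:S_\sigma]\,\beta(1)
\end{equation}
and the polynomial $H_\tau\in\Z[q]$ whose values are
$|\Sp_{2n}(\Fq)|/\chi(1)$, for $\chi$ a principal series character of type
$\tau$ (see Definition \ref{def:H}). These are the constants and polynomials of
\cite{Cam}.

\begin{thm*}
For all $g\geq0$, $n\geq1$ and generic $\xi\in T(\C)$,
\[
E(\M_n^\xi;q)=\frac{1}{(q-1)^n}\sum_\tau H_\tau(q)^{2g-1}\,C_\tau .
\]
\end{thm*}

In \cite{Cam} the $\xi_i$ are also assumed to be roots of unity. Camb\`o's two
corollaries follow quickly as well.

\begin{cor*}
For $g\geq1$, the polynomial $E(\M_n^\xi;q)$ is monic and palindromic, and
$\M_n^\xi$ is irreducible, hence connected.
\end{cor*}

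\begin{cor*}
The Euler characteristic of $\M_n^\xi$ is zero for $g>1$. For $g=1$ it is
$2^nn!$ times the coefficient of $t^n$ in $\prod_{k\geq1}(1-t^k)^{-3}$.
\end{cor*}

We keep the strategy of \cite{HRV} and \cite{Cam}, and three of its standard
inputs: Katz's theorem, Frobenius' formula, and the Howlett--Kilmoyer
description of the principal series. The last is already needed to define
$H_\tau$. No result of \cite{Cam} is assumed. The simplification comes from
three steps.

\begin{enumerate}
\item \emph{The quotient.} In \cite{Cam}, the variety is stratified by
stabilisers, the fixed loci are identified with products of smaller
representation varieties, the counts are inverted over a lattice of subgroups,
and the quotient of each stratum is spread out. That stabilisers need not be
separated was seen in \cite{GKNW}, by means of Deligne--Mumford stacks and
Lang's theorem. We use only the fact that a subtorus of a complex torus is a
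direct factor (Proposition \ref{prop:quot}). This is an explicit form of the
generic slice argument for torus actions, for which see Thomason \cite{Tho}.

\item \emph{The character values.} The papers \cite{Cam,KNP,GKNW} appeal to
Deligne--Lusztig theory. We use instead the classical device of averaging over a
unipotent subgroup (Lemma \ref{lem:value}). We then sum over characters of the
torus, so that no individual character of $\Sp_{2n}(\Fq)$ has to be evaluated.

\item \emph{The constants.} The character sums are computed by M\"obius
inversion over set partitions in \cite{Cam}, and over root subsystems in
\cite{KNP}. Here, summing over one variable gives $2l$ sums of the same kind in
$l-1$ variables, and induction finishes the calculation (Lemma \ref{lem:sum}).
\end{enumerate}

Section \ref{sec:prelim} collects the background and defines $H_\tau$. Section
\ref{sec:geom} compares $\M_n^\xi$ with $\U_n^\xi$. Section \ref{sec:count}
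counts the points of $\U_n^\xi$ and deduces the theorem and its corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed Hodge structures and Katz's theorem}\label{sub:E}

Varieties are reduced and separated, but may be reducible. For a complex variety
$X$ with compactly supported mixed Hodge numbers $h_c^{r,s;j}$, put
$E(X;x,y):=\sum(-1)^jh_c^{r,s;j}x^ry^s$. If this is a polynomial in $q=xy$, we
denote it by $E(X;q)$.

The $E$-polynomial is additive over partitions into locally closed subsets and
multiplicative on products, and $E(\C^\times;q)=q-1$. Consequently
\emph{a bijective morphism preserves it}: in characteristic zero such a morphism
is an isomorphism over a dense open subset of the target, and Noetherian
induction applies to the complement.

\begin{thm}[Katz, {\cite[Appendix]{HRV}}]\label{thm:katz}
Let $R\subset\C$ be a finitely generated ring, $\mathcal X$ a separated
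$R$-scheme of finite type, and $P\in\Z[q]$. If $|\mathcal X(\Fq)|=P(q)$ for
every homomorphism from $R$ to a finite field $\Fq$, then
$E(\mathcal X_\C;x,y)=P(xy)$.
\end{thm}

\subsection{Representation theory}

\begin{thm}[Frobenius, see {\cite[\S2.3]{HRV}}]\label{thm:frob}
In a finite group $K$, the number of ways of writing $z\in K$ as
$\prod_{i=1}^gx_iy_ix_i^{-1}y_i^{-1}$ is
$\sum_{\chi\in\Irr(K)}\bigl(|K|/\chi(1)\bigr)^{2g-1}\chi(z)$.
\end{thm}

Let $q$ be an odd prime power. Let $B=T\ltimes N$ be the upper triangular Borel
subgroup of $G$, and write $G_q,B_q,T_q,N_q$ for the groups of $\Fq$-points.
Thus $|B_q|=q^{n^2}(q-1)^n$. For $\theta\in\Irr(T_q)$, let $R(\theta)$ be the
character of $G_q$ induced from the inflation of $\theta$ to $B_q$. The next
lemma is the split case of \cite[(7.6.2)]{DL}.

\begin{lem}\label{lem:value}
If $\xi\in T_q$ has distinct eigenvalues and $\chi\in\Irr(G_q)$, then
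\[
\chi(\xi)=\sum_{\theta\in\Irr(T_q)}\langle\chi,R(\theta)\rangle\,\theta(\xi).
\]
\end{lem}

\begin{proof}
The conjugates $v\xi v^{-1}$, for $v\in N_q$, are distinct and lie in $\xi N_q$,
so they fill this coset. If $V$ affords $\chi$, it follows that
\[
\chi(\xi)=\frac1{|N_q|}\sum_{v\in N_q}\chi(\xi v)
=\mathrm{tr}\bigl(\xi\mid V^{N_q}\bigr).
\]
By Frobenius reciprocity, $\theta$ occurs in $V^{N_q}$ with multiplicity
$\langle\chi,R(\theta)\rangle$.
\end{proof}

We now recall how $R(\theta)$ decomposes. Let $S_\theta$ be the stabiliser of
$\theta$ in the Weyl group $W_n$, and let $\Gamma_\theta$ be the system of roots
$\alpha$ such that $\theta\circ\alpha^\vee$ is trivial on $\Fq^\times$. Then
$S_\theta=W(\Gamma_\theta)\rtimes D_\theta$, where $D_\theta$ consists of the
elements preserving the positive roots of $\Gamma_\theta$. Let
$\mathcal A_\theta$ be the crossed product by $D_\theta$ of the Iwahori--Hecke
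algebra of $W(\Gamma_\theta)$ with generic parameter $u$. Specialising to $u=1$
labels its irreducible characters $\bar\beta$ by the $\beta\in\Irr(S_\theta)$.
The \emph{Schur elements} $c_\beta(u)$ are defined by writing the linear form
``coefficient of the identity'' as $\sum_\beta\bar\beta/c_\beta(u)$.

\begin{thm}[Howlett--Kilmoyer \cite{HK}; see also {\cite[Chapter 10]{Car}}]
\label{thm:HK}
The character $R(\theta)$ depends only on the $W_n$-orbit of $\theta$. It equals
$\sum_{\beta\in\Irr(S_\theta)}\beta(1)\chi_{\theta,\beta}$, where the
$\chi_{\theta,\beta}$ are distinct irreducible characters, of degrees
$[G_q:B_q]/c_\beta(q)$.
\end{thm}

\subsection{Principal series of $\Sp_{2n}(\Fq)$}\label{sub:types}

A character of $T_q$ is a tuple $\theta=(\theta_1,\dots,\theta_n)$ of characters
of $\Fq^\times$, and $W_n$ acts by permuting and inverting the entries. Let
$\epsilon$ be the quadratic character of $\Fq^\times$. Call a tuple
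$\psi=(\psi_1,\dots,\psi_l)$ of characters \emph{admissible} if the $2l+2$
characters $1,\epsilon,\psi_1^{\pm1},\dots,\psi_l^{\pm1}$ are distinct. For such
a tuple and a shape $\sigma=(\lambda,a,b)$ with $l$ parts, put
\[
\theta_{\sigma,\psi}:=(\underbrace{\psi_1,\dots,\psi_1}_{\lambda_1},\dots,
\underbrace{\psi_l,\dots,\psi_l}_{\lambda_l},
\underbrace{1,\dots,1}_{a},\underbrace{\epsilon,\dots,\epsilon}_{b}).
\]
Its stabiliser is $S_\sigma$. Every $\theta$ is conjugate to some
$\theta_{\sigma,\psi}$ for exactly one $\sigma$, the \emph{shape of $\theta$}.
There are then exactly $2^l\prod_im_i(\lambda)!$ choices of $\psi$, since one
may invert its entries and permute those belonging to equal parts of $\lambda$.

Composing $\theta$ with the coroots gives the characters $\theta_i^{\pm1}$ and
$\theta_i^{\pm1}\theta_j^{\pm1}$ with $i<j$. So for
$\theta=\theta_{\sigma,\psi}$ the system $\Gamma_\theta$ is
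$A_{\lambda_1-1}\times\dots\times A_{\lambda_l-1}\times C_a\times D_b$, placed
on the consecutive blocks. The group $D_\theta$ is generated by the last sign
change if $b>0$, and is trivial otherwise. Hence $\mathcal A_\theta$ depends
only on $\sigma$. It is the Iwahori--Hecke algebra of $S_\sigma$, with parameter
$1$ for the sign change of $W_b$ and parameter $u$ for all other generators
\cite[\S10.4]{GP}. Schur elements of types $A$ and $B$ are Laurent polynomials
over $\Z$ in the parameters, given by a hook formula \cite[Theorem 3.2]{CJ}.
Therefore $c_\beta\in\Z[u^{\pm1}]$.

\begin{defn}\label{def:H}
The character $\chi_{\theta,\beta}$, for $\theta=\theta_{\sigma,\psi}$, has
\emph{type} $\tau=(\sigma,\beta)$. We put
\[
H_\tau(q):=q^{n^2}(q-1)^n\,c_\beta(q).
\]
\end{defn}

By Theorem \ref{thm:HK}, $H_\tau(q)=|G_q|/\chi(1)$ for every $\chi$ of type
$\tau$. In particular $H_\tau(q)$ is an integer for all large odd prime powers
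$q$. The part of $H_\tau$ of negative degree thus takes integer values there and
tends to zero, so it vanishes, and $H_\tau\in\Z[q]$.

\section{Parabolic $\Sp_{2n}$-character varieties}\label{sec:geom}

In this section we work over $\C$, and $\xi$ is generic.

\subsection{Geometry of the quotient}

We begin with the determinant argument of \cite[\S3.1]{Cam}.

\begin{lem}\label{lem:stab}
The stabilisers of $T$ on $\U_n^\xi$ are finite, and the fibres of
$\U_n^\xi\to\M_n^\xi$ are the orbits.
\end{lem}

\begin{proof}
Suppose that $t\in T$ fixes a point and has an eigenvalue $z\neq\pm1$. The
$z$-eigenspace $V$ is preserved by all $A_i$ and $B_i$, so $\det(\xi|_V)=1$.
Since $z\neq z^{-1}$, the space $V$ is spanned by standard basis vectors, with
at most one from each dual pair. Hence $\det(\xi|_V)=\prod\xi_i^{e_i}$ for a
non-zero $e\in\{0,1,-1\}^n$, contrary to independence. So stabilisers consist of
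elements with $t^2=1$.

All orbits therefore have dimension $n$, and so all are closed. Each fibre of an
affine quotient contains exactly one closed orbit.
\end{proof}

\begin{prop}\label{prop:quot}
$E(\U_n^\xi;x,y)=(xy-1)^n\,E(\M_n^\xi;x,y)$.
\end{prop}

\begin{proof}
Use the matrix entries of the $A_i$ and $B_i$ as coordinates. The torus $T$
multiplies each coordinate by a character. For a set $I$ of coordinates, let
$\U_I$ be the set of points of $\U_n^\xi$ whose non-zero coordinates are exactly
those in $I$. It is a closed $T$-stable subset of the torus $(\C^\times)^I$, on
which $T$ acts by translations through a homomorphism $T\to(\C^\times)^I$.

Suppose $\U_I\neq\emptyset$. The kernel of this homomorphism is finite by Lemma
\ref{lem:stab}, so its image $T_I$ is a subtorus of dimension $n$. Choose a
subtorus $T_I'$ with $(\C^\times)^I=T_I\times T_I'$, and put
$Y_I:=\U_I\cap T_I'$. Then $\U_I\cong T_I\times Y_I$, and $Y_I$ meets each orbit
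in $\U_I$ exactly once. By Lemma \ref{lem:stab}, the morphism
$\coprod_IY_I\to\M_n^\xi$ is bijective. Hence
\[
E(\U_n^\xi)=\sum_IE(T_I)E(Y_I)=(xy-1)^nE(\M_n^\xi).\qedhere
\]
\end{proof}

\section{$E$-polynomial of $\M_n^\xi$}\label{sec:count}

\subsection{The $\Fq$-points of $\U_n^\xi$}

In this subsection and the next, $q$ is odd and $\xi\in T_q$ is a generic
element whose entries are squares in $\Fq$. Theorem \ref{thm:frob} and Lemma
\ref{lem:value} give
\[
|\U_n^\xi(\Fq)|=\sum_{\theta\in\Irr(T_q)}\theta(\xi)
\sum_{\chi\in\Irr(G_q)}\langle\chi,R(\theta)\rangle
\Bigl(\frac{|G_q|}{\chi(1)}\Bigr)^{2g-1}.
\]
By Theorem \ref{thm:HK} and Definition \ref{def:H}, the inner sum is
$\sum_{\beta\in\Irr(S_\sigma)}\beta(1)H_{(\sigma,\beta)}(q)^{2g-1}$, where
$\sigma$ is the shape of $\theta$. Therefore
\begin{equation}\label{eq:count}
|\U_n^\xi(\Fq)|=\sum_{\tau=(\sigma,\beta)}H_\tau(q)^{2g-1}\,\beta(1)
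\sum_{\theta\text{ of shape }\sigma}\theta(\xi).
\end{equation}

\subsection{Calculation of $C_\tau$}

\begin{lem}\label{lem:sum}
If $(y_1,\dots,y_l)$ is an independent tuple of squares in $\Fq^\times$, then
\[
F_l(y_1,\dots,y_l):=\sum_{\psi\text{ admissible}}\psi_1(y_1)\cdots\psi_l(y_l)
=(-2)^l\,l!.
\]
\end{lem}

\begin{proof}
We use induction on $l$, starting from $F_0=1$. Fix an admissible tuple
$(\psi_1,\dots,\psi_{l-1})$. Then $\psi_l$ ranges over all characters except the
$2l$ characters $1$, $\epsilon$ and $\psi_j^{\pm1}$ with $j<l$. The sum of all
characters at $y_l\neq1$ is zero, and $\epsilon(y_l)=1$. Hence
\[
F_l(y_1,\dots,y_l)=-2F_{l-1}(y_1,\dots,y_{l-1})
-\sum_{j<l}\sum_{\pm}F_{l-1}(y_1,\dots,y_jy_l^{\pm1},\dots,y_{l-1}).
\]
Every tuple on the right is again an independent tuple of squares. So the right
side is $-2l\cdot(-2)^{l-1}(l-1)!$.
\end{proof}

\begin{prop}\label{prop:count}
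$|\U_n^\xi(\Fq)|=\sum_\tau H_\tau(q)^{2g-1}C_\tau$.
\end{prop}

\begin{proof}
Fix a shape $\sigma$. As $w$ ranges over $W_n$ and $\psi$ over the admissible
$l$-tuples, $w^{-1}\theta_{\sigma,\psi}$ runs through the characters of shape
$\sigma$. By \S\ref{sub:types}, each occurs $|S_\sigma|\,2^l\prod_im_i(\lambda)!$
times.

For fixed $w$, let $y_j$ be the product of the entries of $w\xi$ in the $j$-th
block, for $1\leq j\leq l$. The blocks are disjoint and non-empty, so
$(y_1,\dots,y_l)$ is an independent tuple of squares. Since $1$ and $\epsilon$
are trivial on squares, we have
$\theta_{\sigma,\psi}(w\xi)=\prod_j\psi_j(y_j)$. Lemma \ref{lem:sum} now gives
\[
\sum_{\theta\text{ of shape }\sigma}\theta(\xi)
=\frac{|W_n|\,(-2)^l\,l!}{|S_\sigma|\,2^l\prod_im_i(\lambda)!}.
\]
Multiplied by $\beta(1)$, this is the number $C_\tau$ of \eqref{eq:C}. Insert it
in \eqref{eq:count}.
\end{proof}

\subsection{Main formula}

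\begin{thm}\label{thm:main}
For all $g\geq0$, $n\geq1$ and generic $\xi\in T(\C)$,
\[
E(\M_n^\xi;q)=\frac{1}{(q-1)^n}\sum_\tau H_\tau(q)^{2g-1}\,C_\tau .
\]
\end{thm}

\begin{proof}
Let $R\subset\C$ be generated by $1/2$, by square roots of the $\xi_i^{\pm1}$,
and by the inverses of the numbers $\xi_i^2-1$ and $\prod\xi_i^{e_i}-1$, for
non-zero $e\in\{0,1,-1\}^n$. The equations of $\U_n^\xi$ define an affine
$R$-scheme. For every homomorphism $R\to\Fq$, the number $q$ is odd and the
image of $\xi$ is generic with square entries. By Proposition \ref{prop:count},
the scheme has $P(q):=\sum_\tau H_\tau(q)^{2g-1}C_\tau$ points over $\Fq$.

If $g\geq1$, then $P\in\Z[q]$. If $g=0$, the scheme is empty, so the rational
function $P$ vanishes at infinitely many $q$ and is zero. In both cases Theorem
\ref{thm:katz} gives $E(\U_n^\xi;x,y)=P(xy)$. Proposition \ref{prop:quot}
completes the proof.
\end{proof}

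\begin{example}
For $n=1$ there are five types. The pairs $(H_\tau,C_\tau)$ are $(q^3-q,1)$ and
$(q^2-1,1)$ for $a=1$, twice $(2q^2-2q,1)$ for $b=1$, and $(q^2-q,-2)$ for
$\lambda=(1)$. Thus
\[
E(\M_1^\xi;q)=\frac{(q^3-q)^{2g-1}+(q^2-1)^{2g-1}
+(2^{2g}-2)(q^2-q)^{2g-1}}{q-1},
\]
which is the formula of Logares, Mu\~noz and Newstead \cite{LMN} in low genus
and of Mart\'inez and Mu\~noz \cite{MM} in general.
\end{example}

\subsection{Connectedness and Euler characteristic}

The deductions below follow \cite[\S4]{Cam}, except that a bound on the
dimension of fibres replaces the proof that $\U_n^\xi$ is smooth. Recall that
the degree of $E(X;q)$ is $\dim X$, and that its leading coefficient is the
number of irreducible components of that dimension. Put
$\delta:=\dim G=n(2n+1)$.

\begin{cor}
For $g\geq1$, the polynomial $E(\M_n^\xi;q)$ is monic and palindromic of degree
$(2g-1)\delta-n$, and $\M_n^\xi$ is irreducible.
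\end{cor}

\begin{proof}
The type of the trivial character has $C_\tau=1$ and $H_\tau(q)=|G_q|$, which is
monic of degree $\delta$. The group $G_q$ is generated by the conjugates of a
long root $\mathrm{SL}_2(\Fq)$, whose non-trivial irreducible characters have
degree at least $(q-1)/2$. The same bound therefore holds for $G_q$, and every
other type has $\deg H_\tau<\delta$. So $E(\U_n^\xi;q)$ is monic of degree
$(2g-1)\delta$, and $E(\M_n^\xi;q)$ is monic of the stated degree.

As $\U_n^\xi$ is a fibre of a morphism $G^{2g}\to G$, each of its components has
dimension at least $(2g-1)\delta$. Hence it has only one component, and so does
$\M_n^\xi$.

Let $\tau'=(\sigma,\mathrm{sgn}\cdot\beta)$. Then $C_{\tau'}=C_\tau$, and
$c_{\mathrm{sgn}\cdot\beta}(u)=c_\beta(u^{-1})$ by \cite[\S9.4]{GP}. Thus
$H_\tau(q^{-1})=(-1)^nq^{-\delta}H_{\tau'}(q)$. Theorem \ref{thm:main} now gives
\[
E(\M_n^\xi;q^{-1})=q^{\,n-(2g-1)\delta}E(\M_n^\xi;q).\qedhere
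\]
\end{proof}

\begin{cor}
The Euler characteristic of $\M_n^\xi$ is zero for $g>1$. For $g=1$ it is
$2^nn!$ times the coefficient of $t^n$ in $\prod_{k\geq1}(1-t^k)^{-3}$.
\end{cor}

\begin{proof}
The Euler characteristic is the value at $q=1$ of
\[
E(\M_n^\xi;q)=q^{n^2(2g-1)}(q-1)^{n(2g-2)}\sum_\tau C_\tau\,c_\beta(q)^{2g-1},
\]
so it is zero for $g>1$. For $g=1$, since $c_\beta(1)=|S_\sigma|/\beta(1)$, it
equals
\[
|W_n|\sum_\sigma(-1)^l\frac{l!}{\prod_im_i(\lambda)!}\,|\Irr(S_\sigma)|.
\]
Put $\Pi:=\prod_{k\geq1}(1-t^k)^{-1}$. Then
$\sum_k|\Irr(\mathfrak S_k)|t^k=\Pi$ and $\sum_k|\Irr(W_k)|t^k=\Pi^2$. In the
generating series of the sum over $\sigma$, the partition $\lambda$ contributes
$\sum_{l\geq0}(1-\Pi)^l=\Pi^{-1}$, and each of $a$ and $b$ contributes $\Pi^2$.
The product is $\Pi^3$.
\end{proof}

\end{document}
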